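# Absence of collapse in quenched random heteropolymers: rigorous bounds on the phase diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider self-avoiding chains on the cubic lattice with a quenched random sequence of two monomer types, $A$ and $B$. Blavatska and Janke estimated the phase diagrams of five such models from simulations of up to 100 monomers. We prove, for chains of arbitrary length, that explicit regions of these diagrams contain no globule. In these regions, contacts of range at least $m$ have density $O(m^{-1/2})$, the free energy has no surface term, and every nonzero force stretches the chain macroscopically. The result covers the polyelectrolyte at all temperatures. For the polyampholyte and the antisymmetrized model it holds above explicit curves, which fall to zero as $1/\ln(1/c)$ when the fraction $c$ of $A$ monomers vanishes. If the bonds can stretch, however slightly, it holds at high temperature for all five models and all compositions.

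## I. Introduction

A flexible chain of $N$ monomers is a swollen coil in a good solvent and a dense globule below the $\Theta$-temperature [1]. Simulations usually locate the transition from the size of the chain. The globule is also characterized by three other properties.

- The probability of contact between monomers $l$ bonds apart levels off at large $l$, whereas for an ideal chain it decays as $l^{-3/2}$ [2,3].
- There is a surface tension, so that $\ln Z_N\approx fN-\sigma N^{2/3}$ with $\sigma>0$ [4].
- The chain resists pulling up to a positive critical force [5].

In a heteropolymer the transition depends on composition as well as temperature. Let a fraction $c$ of the monomers be of type $A$ and the rest of type $B$. Blavatska and Janke [6] compared five choices of nearest-neighbor contact energies $(\varepsilon_{AA},\varepsilon_{BB},\varepsilon_{AB})$:

$$\text{HP model:}\quad(-1,0,0),\tag{1}$$
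$$\text{symmetrized HP model (SHP):}\quad(-1,-1,1),\tag{2}$$
$$\text{polyampholyte (PA):}\quad(1,1,-1),\tag{3}$$
$$\text{polyelectrolyte (PE):}\quad(1,0,0),\tag{4}$$
$$\text{antisymmetrized model (AS):}\quad(-1,1,0).\tag{5}$$

Model (1) is the protein model of Lau and Dill [7]. Models (2) and (3) were simulated by Kantor and Kardar [8], who found that excess charge lowers the collapse temperature of the polyampholyte. Related models have been treated in the Bethe approximation [9]. In Ref. [6], the phase boundaries were read off from crossings of $\overline{\langle R_e^2\rangle}/N$ for $N\le100$, where $R_e$ is the end-to-end distance. No transition was seen in model (4). As noted there, a chain with few attractive monomers may collapse only when it is long, so short chains cannot exclude a globule.

Rigorous work has mostly concerned homopolymers. The free energy exists for repulsive contacts [10]. Weak attraction was treated by Ueltschi [11] for bonds of unbounded length, and by Hammond and Helmuth [12] for bounded bonds with attraction between parallel edges. The critical force vanishes for repulsive homopolymers and for the self-avoiding walk [13,14]. A collapse transition has been proved for a partially directed homopolymer in three dimensions [15]. For random self-interacting rings the free energy is self-averaging [16]. We know of no rigorous bound on the quenched phase boundaries of models (1)–(5).

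The aim of this paper is to supply such bounds, by excluding all three properties of the globule in explicit regions of the $(c,T)$ plane. There are two obstacles. Contacts of both signs occur, so separating two parts of the chain can raise the energy. Also, moves that insert monomers, as in Ref. [12], would shift the quenched sequence. Our main observation is that removing a contact can always increase the *sequence-averaged, normalized* weight of a conformation, even when it lowers the weight for particular sequences.

Section II defines the averages and the unfolding that we use. Section III proves the bounds and collects them into phase diagrams. Section IV states what remains open.

## II. Method

A conformation is a list $\gamma=(\gamma_1,\dots,\gamma_N)$ of distinct sites of $\mathbb Z^3$ with $\gamma_1=0$. We write $x_i$ for the first coordinate of $\gamma_i$ and $|\cdot|$ for the $\ell^1$ norm. The bonds have weight

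$$v(\gamma)=\prod_{i<N}y^{|\gamma_{i+1}-\gamma_i|-1},\qquad 0\le y<1,$$

with $0^0=1$. The case $y=0$, *rigid bonds*, is the model of Ref. [6]. For $y>0$ we speak of *extensible bonds*.

The contact map $G(\gamma)$ is the graph on $\{1,\dots,N\}$ whose edges are the pairs with $|i-j|\ge2$ and $|\gamma_i-\gamma_j|=1$. For any graph $G$ and sequence $s\in\{A,B\}^N$, put

$$H(G,s)=\sum_{\{i,j\}\in G}\varepsilon_{s_is_j},$$

where $\varepsilon$ is symmetric with entries in $[-1,1]$. With $\beta=1/T$ and a force $F$ measured in units of $T$, the partition function is

$$Z_N(F)=\sum_\gamma v(\gamma)\,e^{-\beta H(G(\gamma),s)+Fx_N}.$$

The conformational average is $\langle\cdot\rangle_F$, and we omit $F$ when it is zero. An overbar denotes the average over independent monomer types with probabilities $p_A=c$ and $p_B=1-c$. Sequences of exactly fixed composition are treated at the end of Section III.

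We take $0\le F\le F_0$, where $F_0=\min\{1,\frac12\ln(1/y)\}$. Constants $C$ may change from line to line, and depend only on $T$, $c$, $y$ and $\varepsilon$.

Let $L=\sum_i|\gamma_{i+1}-\gamma_i|$ be the contour length. Since $|H|\le3N$, we have $\sum_\gamma v\,e^{-\beta H+F_0L}\le e^{CN}$. The straight rod gives $Z_N\ge1$. Hence, using Jensen's inequality for the second bound,

$$\ln Z_N(F)\le CN,\qquad\langle L\rangle\le CN.\tag{6}$$

**Blocks and bridges.** Divide the chain into $k$ consecutive *blocks* of at least two monomers each. The first and last monomers of a block are called *terminal*. A block without its last monomer is a *core*. Let $K(\gamma)$ count the contacts between different blocks.

Put $\delta=0$ for rigid bonds and $\delta=1$ for extensible bonds. A conformation of $n\ge2$ monomers is a *bridge* if $-\delta\le x_i<x_n$ for all $i<n$. Let $\hat Z_n(F)$ be the partition function restricted to bridges, and let $\hat Z^{(b)}(F)$ be the one for the subsequence in block $b$.

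Joining two bridges by the bond $(1+2\delta,0,0)$ gives a bridge and creates no contact. For every sequence, therefore,

$$Y:=\prod_{b=1}^k\hat Z^{(b)}(F)\le C^k\hat Z_N(F)\le C^kZ_N(F).\tag{7}$$

Our basic object is the averaged weight of a graph,

$$q(G)=\overline{e^{-\beta H(G,s)}/Y(s)}.$$

Writing a quenched problem as an annealed one with a sequence-dependent normalization goes back to Morita [17].

Let $\xi$ run over $k$-tuples of bridges, one for each block. Let $v(\xi)$ be the product of their bond weights, $G(\xi)$ the union of their contact maps, and $X(\xi)$ the sum of their final $x$-coordinates. By the definition of $Y$,

$$\sum_\xi v(\xi)\,e^{FX(\xi)}\,q(G(\xi))=1.\tag{8}$$

**Unfolding.** We use a form of the Hammersley–Welsh decomposition [18] that preserves the label of every monomer. Number the monomers of a core $1,\dots,n$. If $x_i$ is constant, the core is a single segment of span zero. Otherwise let $p$ be the last index at which $x_i$ is minimal.

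Going forward from $p$, cut at the last maximum of the remaining part, then at the last minimum of what remains, and so on until $n$ is reached. The spans of these segments in the $x$-direction are positive and strictly decreasing.

Going backward from $p$, do the same with first maxima and first minima. These spans are also positive and strictly decreasing, except that the first two may be equal. If $x_i$ is constant on $[1,p]$, attach that interval to the first forward segment instead.

This gives indices $1=t_0<\dots<t_r=n$ such that on each segment $[t_{j-1},t_j]$ the coordinate stays between its end values. Write $x_{t_j}-x_{t_{j-1}}=\eta_ju_j$, where the signs $\eta_j$ alternate. The spans $u_j$ first increase and then decrease, weakly, and no value occurs more than three times. The largest is the width $w$ of the core in the $x$-direction.

Call $(\eta_1;u_1,\dots,u_r)$ the *pattern* of the core and $h=\sum_ju_j$ its *height*. The height is at most the contour length of the core, and

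$$w\le h\le3w^2,\qquad r\le1+\sqrt{6h}.\tag{9}$$

An integer $j$ has at most $e^{\pi\sqrt{2j/3}}$ partitions [19]. A pattern is specified by a sign and two partitions, so the number of patterns of height $h$ is at most

$$2(h+1)e^{2\pi\sqrt{h/3}}\le2e^{5\sqrt h}.\tag{10}$$

With $U_j=u_1+\dots+u_j$, unfold the core by setting

$$x_i'=U_{j-1}+\eta_j(x_i-x_{t_{j-1}}),\qquad t_{j-1}\le i\le t_j,\tag{11}$$

and keeping the transverse coordinates relative to the first monomer. Bond lengths are preserved, and $0=x_1'\le x_i'\le x_n'=h$.

Moreover $x_i-x_1=\varphi(x_i')$, where $\varphi$ is a continuous function with slopes $\pm1$ that is determined by the pattern. Thus the pattern and the unfolded core determine the original core, and no distance between monomers decreases. In particular, unfolding preserves self-avoidance and creates no contacts.

## III. Results

The high-temperature energy estimates of Ref. [6] are proportional to the mean contact energy $\bar\varepsilon=\sum_{\sigma,\tau}p_\sigma p_\tau\varepsilon_{\sigma\tau}$. This suggests that contacts act repulsively when $\bar\varepsilon>0$. We first make this exact. For rigid bonds, assume one of the following:

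$$\text{PE:}\qquad c>0,\quad T>0;\tag{12}$$

$$\text{PA:}\qquad c\ne\tfrac12,\quad T>15\Big/\ln\frac{c^2+(1-c)^2}{2c(1-c)};\tag{13}$$

$$\text{AS:}\qquad c<\tfrac12,\quad T>\tfrac72\Big/\ln\frac{1-c}{c};\tag{14}$$

$$\text{any }\varepsilon:\qquad\bar\varepsilon>0,\quad T>57/\bar\varepsilon.\tag{15}$$

**Lemma 1.** *Let $y=0$ and assume one of (12)–(15). There is $a>0$, depending only on $T$, $c$ and $\varepsilon$, with the following property. If $G$ is a subgraph of a contact map, and $G^-$ is obtained by deleting an edge $\{i,j\}$ between non-terminal monomers, then*

$$q(G)\le e^{-a}q(G^-).$$

*Proof.* Fix all monomer types except $s_i=\sigma$ and $s_j=\tau$. Put

$$g_{\sigma\tau}=e^{-\beta H(G^-,s)}/Y(s),$$

and let $\pi_{\sigma\tau}$ be the probability distribution proportional to $p_\sigma p_\tau g_{\sigma\tau}$. It suffices to bound

$$\rho=\sum_{\sigma,\tau}\pi_{\sigma\tau}e^{-\beta\varepsilon_{\sigma\tau}}$$

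by a constant less than one, uniformly in the fixed types.

A non-terminal monomer has two bonded neighbors and hence at most four contacts. Thus $i$ and $j$ have degree at most three in $G^-$, and at most four in every $G(\xi)$. Changing one of their types changes the numerator of $g$ by at most a factor $e^{6\beta}$, and $Y$ by at most a factor $e^{8\beta}$. So $g$ changes by at most a factor $e^{14\beta}$, and

$$\pi_{\sigma\tau}\ge e^{-28\beta}p_\sigma p_\tau.\tag{16}$$

For PE, $1-\rho=(1-e^{-\beta})\pi_{AA}$, and (16) suffices.

For PA, put $\pi_==\pi_{AA}+\pi_{BB}$ and $\pi_{\ne}=1-\pi_=$. Both $g_{AB}$ and $g_{BA}$ are at most $e^{14\beta}\min(g_{AA},g_{BB})$. Therefore

$$1-\rho=(1-e^{-\beta})(\pi_=-e^\beta\pi_{\ne})\ge(1-e^{-\beta})\,\pi_=\left[1-\frac{2c(1-c)\,e^{15\beta}}{c^2+(1-c)^2}\right].$$

The bracket is positive by (13), and (16) bounds $\pi_=$ from below.

For AS, replacing $B$ by $A$ lowers the energy of every contact of that monomer by exactly one. It cannot decrease $Y$, so $g_{AA}\le e^{6\beta}g_{BB}$. Therefore

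$$1-\rho=(1-e^{-\beta})(\pi_{BB}-e^\beta\pi_{AA})\ge(1-e^{-\beta})\,\pi_{BB}\left[1-\frac{c^2e^{7\beta}}{(1-c)^2}\right],$$

and we conclude by (14) and (16).

For general $\varepsilon$, (16) gives $\sum|\pi_{\sigma\tau}-p_\sigma p_\tau|\le56\beta$. Under (15) we have $\beta<1$, so $e^{-\beta\varepsilon_{\sigma\tau}}\le1-\beta\varepsilon_{\sigma\tau}+\beta^2$. Hence $\rho\le1-\beta(\bar\varepsilon-57\beta)<1$. ∎

In models (1) and (2) we have $\bar\varepsilon\le0$, so any repulsion must come from self-avoidance. We can extract it when the bonds are extensible. For $y>0$, assume one of

$$\text{any }\varepsilon:\qquad T\ge60/y^2;\tag{17}$$

$$\text{HP:}\qquad\frac{c^2}{(1-c)^2}\,e^{11/T}\le\frac{y^2}{60}.\tag{18}$$

**Lemma 2.** *Assume (17) or (18), and put $\kappa=y^2/60$. Deleting an edge from a graph $G$ of maximal degree at most six changes $\ln q(G)$ by at most $\kappa$.*

*Proof.* The change is always at most $\beta$, which settles (17). For HP, use the notation of the preceding proof. Replacing $B$ by $A$ cannot decrease $Y$, and $i$ and $j$ have degree at most five in $G^-$. Hence $g_{AA}\le e^{10\beta}g_{BB}$, and

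$$1\le\rho=1+\pi_{AA}(e^\beta-1)\le1+\frac{c^2e^{11\beta}}{(1-c)^2}\le e^\kappa.\qquad∎$$

All our conclusions follow from the next inequality. Here $h_b$ is the height of the core of block $b$.

**Proposition.** *Assume $y=0$ and one of (12)–(15), or $y>0$ and one of (17), (18). There are constants $a>0$ and $C_1$ such that, for all $N$, all divisions into blocks and all $0\le F\le F_0$,*

$$\overline{\frac{Z_N}{Y}\Big\langle\exp\Big(aK+\sum_b\big[Fh_b-C_1(1+\sqrt{h_b})\big]\Big)\Big\rangle}\le1.\tag{19}$$

*Proof.* The *record* $R$ of a conformation consists of the patterns of its $k$ cores and the $2k-1$ bond vectors incident to the last monomers of the blocks. Let $v_R$ be the weight of these bonds, and $\Gamma_R$ the set of conformations with record $R$. We claim that

$$\sum_{\gamma\in\Gamma_R}v(\gamma)\,q(G(\gamma))\,e^{aK(\gamma)+F\sum_bh_b}\le v_R\prod_bC^{r_b},\tag{20}$$

where $r_b\ge1$ is the number of segments of core $b$.

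This implies (19). Indeed, the left side of (19) is the sum over $R$ of the left side of (20), multiplied by $\prod_be^{-C_1(1+\sqrt{h_b})}$. By (9) and (10), it is at most

$$\Big[\Big(\sum_{z\ne0}y^{|z|-1}\Big)^2\sum_{h\ge0}2e^{5\sqrt h}\,C^{1+\sqrt{6h}}\,e^{-C_1(1+\sqrt h)}\Big]^k,$$

which is at most one for large $C_1$.

*Rigid bonds.* Unfold every core by (11). Place the last monomer of its block one step beyond the end of the core, in the positive $x$-direction. This gives a tuple $\xi$ of bridges with $X(\xi)\ge\sum_bh_b$, and the map $\gamma\mapsto\xi$ is injective on $\Gamma_R$.

The repositioned monomers have no contacts. Hence $G(\xi)$ is a subgraph of $G(\gamma)$, and it contains none of the $K$ contacts between blocks. Delete the edges of $G(\gamma)\setminus G(\xi)$ one at a time. At most $10k$ of them meet a terminal monomer, and each of these changes $q$ by at most a factor $e^\beta$. Lemma 1 applies to all the others. Thus

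$$q(G(\gamma))\,e^{aK}\le e^{10k(\beta+a)}\,q(G(\xi)).$$

Summing and using (8) gives (20).

*Extensible bonds.* We use Ueltschi's idea of moving a monomer onto the site of its contact partner [11]. Combining an entropy gain of this kind with unfolding follows Ref. [12].

Split each core into *pieces* $\{t_{j-1}+1,\dots,t_j\}$, including $t_0$ in the first piece. Let $S$ be the set of contacts of $\gamma$ that do not lie within one piece, so that $|S|\ge K$. Call the first, last and next-to-last monomers of each block *frozen*. They take part in at most $18k$ contacts.

The edges of $\mathbb Z^3$ split into six matchings. We can therefore choose a set $M\subset S$ of pairwise disjoint contacts that avoid the frozen monomers, with

$$|M|\ge|S|/6-3k.\tag{21}$$

For $J\subset M$, define $\gamma^J$ by moving monomer $i$ onto $\gamma_j$ for every $\{i,j\}\in J$ with $i<j$. Each piece remains self-avoiding. The pairs of monomers that share a site in $\gamma^J$ are exactly those in $J$.

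To the $j$th piece of each core of $\gamma^J$, apply the isometry (11) defined by $\gamma$, followed by a translation by $4(j-1)$ in the $x$-direction. The piece lands in the slab

$$U_{j-1}+4j-5\le x'\le U_j+4j-3.$$

Successive slabs are at distance two, so different pieces neither overlap nor touch. Attach the last monomer of the block by the bond $(3,0,0)$. The result is a tuple $\xi$ of bridges with $X(\xi)\ge\sum_bh_b$, and it has three properties.

1. Each bond between pieces has been lengthened by four, and each moved monomer lengthens two bonds by at most one. Hence
$$v(\xi)\ge\frac{v(\gamma)}{v_R}\,y^{2|J|}\prod_by^{4r_b}.$$

2. To obtain $G(\xi)$ from $G(\gamma)$, we delete $S$ and at most $6|J|$ further edges, and then add at most $6|J|$ edges. All intermediate graphs have degree at most six. By Lemma 2,
$$q(G(\xi))\ge e^{-\kappa(|S|+12|J|)}\,q(G(\gamma)).$$

3. Given $R$ and $\xi$, the slabs identify the pieces and the patterns invert the isometries. The recorded bonds, whose endpoints are frozen, then reassemble $\gamma^J$. Its doubly occupied sites determine $J$, and each moved monomer has six possible origins. So at most $6^{|J|}$ pairs $(\gamma,J)$ give the same $\xi$, all with the same $J$.

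Weight each pair $(\gamma,J)$ by $6^{-|J|}$, apply (8), and sum over $J\subset M$. This gives

$$\sum_{\gamma\in\Gamma_R}v(\gamma)\,q(G(\gamma))\,e^{F\sum_bh_b-\kappa|S|}\,(1+u)^{|M|}\le v_R\prod_by^{-4r_b},\qquad u=\frac{y^2e^{-12\kappa}}6.$$

Since $\kappa\le1/60$, we have $u\ge0.136\,y^2$, and hence $\ln(1+u)\ge0.126\,y^2$. Thus $\frac16\ln(1+u)-\kappa\ge y^2/250$. Together with (21), this proves (20) with $a=y^2/250$. ∎

We can now exclude the three properties of the globule. Let $K_m$ count the contacts $\{i,j\}$ with $|i-j|\ge m$, and let $D$ be the diameter of the chain.

**Theorem.** *Under the assumptions of the Proposition, the following hold.*

*(a) For all $N$ and $m$,*
$$\overline{\langle K_m\rangle}\le CN/\sqrt m.$$

*(b) The two halves of the chain have at most $CD$ contacts with each other, except with probability at most $e^{-N^{1/3}}$ over sequences and conformations.*

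*(c) There is a constant $f$ such that, for all $N$,*
$$\big|\,\overline{\ln Z_N}-fN\,\big|\le C\sqrt N.$$

*(d) For $0<F\le F_0$ and $N\ge CF^{-6}$,*
$$\overline{\langle x_N\rangle_F}\ge F^4N/C.$$

*Under (17), statements (a), (b) and (d) also hold for every individual sequence, with constants independent of the sequence.*

*Proof.* Jensen's inequality applied to (19), followed by (7), gives

$$\overline{\ln Z_N}+\overline{\Big\langle aK+\sum_b\big[Fh_b-C_1(1+\sqrt{h_b})\big]\Big\rangle}\le\sum_b\overline{\ln\hat Z^{(b)}(F)}\le\overline{\ln Z_N(F)}+Ck.\tag{22}$$

Since $\sum_bh_b\le L$, the Cauchy–Schwarz inequality and (6) give

$$\sum_b\big\langle1+\sqrt{h_b}\,\big\rangle\le C\sqrt{kN}.\tag{23}$$

(a) We may assume $4\le m\le N$. Take $k=\lceil N/m\rceil$ blocks of nearly equal length. Their lengths lie between $\lfloor m/2\rfloor$ and $m$, so $K_m\le K$. At $F=0$, (22) and (23) give $a\overline{\langle K\rangle}\le C\sqrt{kN}$, which proves the claim.

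(b) For $N\ge4$, take the two halves as blocks and set $F=0$. By (7), (9) and (19),

$$\overline{\big\langle e^{aK-C(1+D)}\big\rangle}\le1.$$

By Markov's inequality, $aK\le C(1+D)+N^{1/3}$ outside an event of probability at most $e^{-N^{1/3}}$. Self-avoidance gives $N^{1/3}\le D+1$.

(c) Put $z_n=\overline{\ln Z_n}$ and $\hat z_n=\overline{\ln\hat Z_n}\le z_n$. By (7), $\hat z_n-C$ is superadditive. By Fekete's lemma and (6), $f=\lim\hat z_n/n$ exists and is finite, and $\hat z_n\le fn+C$.

For $k$ blocks of length $n$ and $F=0$, (22) and (23) give

$$\hat z_{kn}\le z_{kn}\le k\hat z_n+Ck\sqrt n.$$

Taking $k=1$ yields $z_n\le fn+C\sqrt n$. Dividing by $k$ and letting $k\to\infty$ yields $z_n\ge\hat z_n\ge fn-C\sqrt n$.

(d) Let $\Lambda\ge2$ be a constant to be chosen. Put $m=\lceil(\Lambda/F)^6\rceil$ and, for $N\ge m$, use the blocks from (a). Each core has at least $m/8$ monomers, so its widths along the three axes satisfy

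$$(w_1+1)(w_2+1)(w_3+1)\ge m/8.$$

At zero force the three widths have the same distribution. The inequality of arithmetic and geometric means and (9) therefore give

$$\langle h_b\rangle\ge\tfrac12m^{1/3}-1\ge\Lambda^2/(4F^2).$$

Also $Fh-C_1\sqrt h\ge Fh/2-C_1^2/(2F)$. Since $F\le1$, (22) gives, for a sufficiently large fixed $\Lambda$,

$$\overline{\ln Z_N(F)}-\overline{\ln Z_N}\ge\frac kF\Big(\frac{\Lambda^2}8-C\Big)\ge\frac kF\ge\frac{NF^5}{2\Lambda^6}.$$

By convexity in $F$, the left side is at most $F\,\overline{\langle x_N\rangle_F}$.

Under (17), Lemma 2 holds for any distribution of sequences, including one concentrated on a single sequence. The distribution was used elsewhere only in (c). This proves the last assertion. ∎

If the mean contact probability in a long chain decays as $l^{-\alpha}$, then (a) says that $\alpha\ge3/2$, the ideal-chain value. Statement (b) also excludes a globule of diameter of order $N^{1/3}$ whose halves merely touch along a surface, since that needs of order $N^{2/3}$ contacts. Statement (c) excludes a surface tension, and (d) shows that the critical force is zero.

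**Fixed composition.** Ref. [6] averages over sequences with exactly $cN$ monomers of type $A$. This is our ensemble conditioned on the mode of a binomial distribution, an event of probability at least $1/(N+1)$. Hence (19) holds with $N+1$ on the right, and the first inequality of (22) acquires a term $\ln(N+1)$.

It follows that (a) is unchanged, that (b) holds with exceptional probability $(N+1)e^{-N^{1/3}}$, and that (d) holds for each $F$ once $N$ is large. For (c), couple the two ensembles by filling a random ordering of the positions with the required number of $A$ monomers. The two sequences differ in at most $\sqrt N/2$ places on average, and each difference changes $\ln Z_N$ by at most $12\beta$. So (c) holds with the same $f$.

**Phase diagrams.** Let $T_*(c)$ be the supremum of the temperatures at which any of (a)–(d) fails, with $T_*=0$ if there are none. A globule with any of the three properties listed in Section I can exist only for $T\le T_*(c)$. We have proved the following bounds.

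| Model | Bonds | Composition | Upper bound on $T_*(c)$ |
|---|---|---|---|
| PE | rigid | $0<c\le1$ | $0$ |
| PA | rigid | $c\ne1/2$ | $15\big/\ln\frac{c^2+(1-c)^2}{2c(1-c)}$ |
| AS | rigid | $c<1/2$ | $\frac72\big/\ln\frac{1-c}{c}$ |
| any with $\bar\varepsilon>0$ | rigid | any | $57/\bar\varepsilon$ |
| all of (1)–(5) | extensible | any | $60/y^2$ |
| HP | extensible | $\frac{c}{1-c}<\frac{y}{\sqrt{60}}$ | $11\big/\ln\frac{y^2(1-c)^2}{60c^2}$ |

For example, the AS model has $T_*<2.53$ at $c=0.2$ and $T_*<1.60$ at $c=0.1$. For comparison, the attractive homopolymer collapses at $T\approx3.717$ [20].

## IV. Conclusions

We have proved that explicit regions of the quenched phase diagrams contain no globule, in the sense of long-range contacts, surface tension and response to force. For the polyelectrolyte this establishes the absence of collapse reported in Ref. [6] at every $T>0$ and $c>0$, with no restriction on chain length. For the polyampholyte and the antisymmetrized model, which have contacts of both signs, it shows that the collapse temperature tends to zero with the fraction of $A$ monomers. With extensible bonds the same is true of the HP model, and no sequence in any of the five models forms a globule above a fixed temperature.

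The results do not determine the full diagrams. The bounds are one-sided, and we do not prove that a compact phase exists. Except for PE they are not expected to be sharp, and they do not show that the collapse temperature vanishes at a nonzero composition, as the simulations suggest [6,8]. Nor do we prove the size criterion $\overline{\langle R_e^2\rangle}/N\to\infty$, which to our knowledge is open even for the ordinary self-avoiding walk on $\mathbb Z^3$.

For rigid bonds, the cases with $\bar\varepsilon\le0$ also remain open. These include HP, SHP and the neutral polyampholyte. There a taut strand need not admit any local move, and a new argument would have to extract entropy from self-avoidance without shifting the sequence.
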